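\documentclass[aps,prc,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,bm}
\begin{document}

\title{Probing the mechanism of neutrinoless double beta decay\\ with the handedness of electron tracks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light Majorana neutrino exchange and heavy neutrino exchange with right-handed currents give the same electron spectra and angular correlations in neutrinoless double beta decay. Their half-life ratios also overlap within nuclear uncertainties. We show that they can be separated with no nuclear matrix element and no dedicated polarimeter, because Coulomb scattering in the detector gives each electron track a measurable handedness. We construct a parity-odd function of the track and bound its mean and variance, to all orders in the nuclear charge and in the number of collisions. It distinguishes the standard mechanism from any superposition of effective operators whose electron current is not purely left-handed. This raises from 10 to 18 the number of nonstandard operators, out of 31, that can be identified without nuclear input; within the standard master formula, no test can do more. For ideally reconstructed, background-free tracks in xenon, we estimate that about 80 decays of $^{136}$Xe separate light from heavy right-handed neutrino exchange at $3\sigma$. The demanding tracking requirements are discussed.
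\end{abstract}
\maketitle

\section{Introduction}

An observation of neutrinoless double beta ($0\nu\beta\beta$) decay would establish lepton number violation, but would leave its origin open. If one mechanism dominates, the half-life of a nucleus $i$ is
\begin{equation}
T_i^{-1}=G_i\,|M_i|^2\,\lambda^2\ ,
\end{equation}
with phase space $G_i$, nuclear matrix element (NME) $M_i$, and particle physics parameter $\lambda$. Since $\lambda$ drops out of $T_i/T_j$, signals in several nuclei can test the mechanism \cite{Ratio}.

Fogli, Lisi and Rotunno \cite{FLR} included correlated NME errors in this test. With four half-lives known to 20\%, which requires at least 100 decays, they found that two out of seven nonstandard models could be told from light neutrino exchange at 95\% C.L. Heavy neutrino exchange reached only 53\% C.L. Even with no experimental error, their inputs give $\chi^2=4.3$ for this model, against a threshold of 7.8.

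Later work has confirmed the difficulty. Several mechanisms become nearly degenerate when computed in a single nuclear model \cite{Degen}. Lisi, Marrone and Nath \cite{LMN} compared fifteen NME sets for light and heavy exchange, the latter with right-handed currents as in left-right symmetric theories. They found that the choice of set decides whether the two can be separated at all. Recent multi-isotope analyses \cite{Multi} and comparisons with positron modes \cite{Harz} likewise rely on calculated NMEs.

Electron energies and opening angles \cite{Doi} avoid this dependence. Detwiler, Han and Li \cite{DHL} have shown that 10--25 tracked decays separate the three main kinematical classes at $3\sigma$. However, in the classification of Gr\'af, Lindner and Scholer \cite{GLS}, only 10 of the 31 nonstandard low-energy operators alter the kinematics. Heavy right-handed neutrino exchange is not among them. It differs from the standard mechanism in the electron helicities, whose diagnostic value has been stressed in \cite{Dvali}. The problem is to measure them with a few tens of decays spread through a large detector.

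Here we show that the tracks themselves carry this information. The underlying effect is the Mott asymmetry \cite{Mott,Sherman}, and the helicity of $\beta$ rays was detected long ago by double scattering on foils \cite{deShalit}. In a thick medium, multiple scattering depolarizes an electron beam \cite{Transport}. For an individual electron, however, the spin rotation is fixed by the recorded track and can be undone, so that every large-angle collision becomes an analyzer. The resulting observable is analogous to jet handedness \cite{Jet}, and its weights follow the idea of optimal observables \cite{Optimal}. To our knowledge, the observable, the bounds on its moments and its use in $0\nu\beta\beta$ decay are new.

In Sec.~II we define the observable and derive the bounds. In Sec.~III we determine exactly which particle physics models it identifies. In Sec.~IV we estimate the number of decays needed in xenon, and compare with half-life tests. Limitations and prospects are discussed in Sec.~V. The scattering amplitudes are evaluated in the Appendix.

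\section{Null hypothesis and statistical approach}

Our null hypothesis is light Majorana neutrino exchange, with an \emph{arbitrary} NME in each nucleus. No set of half-lives can reject it, and no revision of nuclear theory can undo its rejection.

We describe each electron, of velocity $\beta$ and Lorentz factor $\gamma$, by the following transport model:
\begin{itemize}
\item[(i)] The medium is unpolarized, isotropic and mirror symmetric, with no magnetic field.
\item[(ii)] Elastic collisions occur independently, on atoms of density $n_{\rm at}$, with spin-averaged cross section $d\sigma$.
\item[(iii)] Inelastic processes make the energy a given function of the path length $\ell$. They also damp the polarization isotropically by a factor $D(\ell)=\exp(-\int_0^\ell\mu\,d\ell')$, with $\mu\geq0$.
\end{itemize}
We assume that the track is recorded from the decay vertex down to a kinetic energy $K_c$.

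Consider a collision that turns the direction $\bm t$ into $\bm t'$ through an angle $\theta$. Let $\bm n$ be the unit vector along $\bm t\times\bm t'$. By rotation and parity invariance, the amplitude acting on the rest-frame spin is a combination of $1$ and $\bm\sigma\cdot\bm n$. Up to a phase and to the spin-averaged modulus, it is therefore
\begin{equation}
\label{M}
\mathsf M=e^{-i(\theta-\chi)\,\bm\sigma\cdot\bm n/2}\,\left(1+S\,\bm\sigma\cdot\bm n\right)^{1/2}\ .
\end{equation}
Here $S$ is the Sherman function, and $\chi$ is the angle by which the spin rotation lags behind the deflection. Both are known functions of angle and energy. At small angles, $\chi\simeq\theta/\gamma$. We call $\mathsf R$ the rotation about $\bm n$ by $\theta-\chi$, and set $c=\sqrt{1-S^2}$.

Attach to the track a unit vector $\bm e$, initially equal to the emission direction $\bm t_0$, and replace it by $\mathsf R\bm e$ at each collision. The \emph{handedness} of the track is
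\begin{equation}
\label{X}
X=\sum_i S_i\;\bm n_i\cdot\bm e_i\ ,
\end{equation}
where $\bm e_i$ is the value just before the $i$th collision. It depends only on recorded directions and energies. For two collisions it is proportional to $\bm t_0\cdot(\bm t_1\times\bm t_2)$.

Write $[f]=n_{\rm at}\int f\,d\sigma$, and define the running quantities
\begin{equation}
\label{J}
J=\int_0^\ell [S^2]\,d\ell'\ ,\qquad
\Lambda=\frac32\int_0^\ell[c\sin^2\chi]\,d\ell'\ ,\qquad
\xi=\int e^{-\Lambda}\,dJ\ .
\end{equation}
The quantity $J$ is the accumulated analyzing power. The part $\xi$ is wasted early in the track, while the spin is still longitudinal.

Our first result is the following. \emph{For an electron emitted with longitudinal polarization $P$, one has ${\rm E}(X)=PG$ and ${\rm E}(X^2)=V$, where $G$ and $V$ do not depend on the initial spin state, and}
\begin{align}
G&\geq\frac13\int D\,e^{-J}\left(1-e^{-\Lambda}\right)dJ\ \geq\ \frac{\bar D}{3}\left(J-\xi-\frac{J^2}{2}\right)\ ,\label{G}\\
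V&\leq\frac J3+\frac{J^2}{2}\qquad\mbox{for }J\leq\frac12\ .\label{V}
\end{align}
Here $\bar D$ is the average of $D$ with weight $e^{-J}(1-e^{-\Lambda})dJ$. In particular, $G>0$ for any track that starts above $K_c$. Strong multiple scattering (large $\Lambda$) improves the bound.

The proof has three steps.

\emph{Symmetry and track weights.} The variable $X$ is invariant under rotations and odd under reflections. Rotations about $\bm t_0$ show that its distribution depends on the spin state only through $P$, and the dependence is linear. A reflection in a plane containing $\bm t_0$ reverses both $X$ and $P$. Hence ${\rm E}(X)$ is proportional to $P$, and ${\rm E}(X^2)$ is independent of it.

Let $\langle\cdots\rangle$ be the average over tracks generated with $d\sigma$, that is, with uniform azimuths. Along each track, evolve the unnormalized density matrix $\rho=(u+\bm w\cdot\bm\sigma)/2$ by $\rho\to\mathsf M\rho\mathsf M^\dagger$, starting from $u=1$ and $\bm w=P\bm t_0$. Physical expectations are then ${\rm E}(f)=\langle uf\rangle$. With components along $\bm t$, $\bm n$ and $\bm l=\bm n\times\bm t$, a collision gives
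\begin{equation}
\label{step}
u'=u+Sw_n\ ,\qquad
\bm w'=\mathsf R\left\{(w_n+Su)\,\bm n+c\,(w_t\bm t+w_l\bm l)\right\}\ ,\qquad
X'=X+Se_n\ .
\end{equation}
We shall use $(\mathsf R\bm v)\cdot\bm t'=v_t\cos\chi+v_l\sin\chi$, valid for any vector $\bm v$. In the average over the azimuth, terms of odd degree in the $n$ and $l$ components vanish. Both $e_nw_n$ and $e_lw_l$ average to $\bm e_\perp\cdot\bm w_\perp/2$, where $\perp$ refers to $\bm t$.

\emph{The mean.} Take $P=1$, and let $x=\langle e_tw_t\rangle$ and $y=\langle\bm e_\perp\cdot\bm w_\perp\rangle$. Initially $(x,y)=(1,0)$. Averaging $u'X'$ over the azimuth gives
\begin{equation}
\label{dG}
dG=\tfrac12\,y\,dJ\ .
\end{equation}
From Eq.~(\ref{step}),
\begin{align}
(\bm e'\cdot\bm t')(\bm w'\cdot\bm t')&=c\,(e_t\cos\chi+e_l\sin\chi)(w_t\cos\chi+w_l\sin\chi)\ ,\nonumber\\
\bm e'\cdot\bm w'&=e_n(w_n+Su)+c\,(e_tw_t+e_lw_l)\ .
\end{align}
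Their azimuthal averages involve only $x$ and $y$, so that these two moments obey the closed equation
\begin{equation}
\label{ode}
\frac{d}{d\ell}\begin{pmatrix}x\\y\end{pmatrix}
=\left\{[c\sin^2\chi]\begin{pmatrix}-1&\frac12\\1&-\frac12\end{pmatrix}-[1-c]-\mu
+[1-c]\begin{pmatrix}0&0\\0&\frac12\end{pmatrix}\right\}\begin{pmatrix}x\\y\end{pmatrix}\ .
\end{equation}
The off-diagonal coefficients are nonnegative. Thus $x,y\geq0$, and dropping the last matrix can only lower the solution. The remaining system is solved by
\begin{equation}
x+y=D\,e^{-\int[1-c]\,d\ell}\ ,\qquad x-\tfrac12y=(x+y)\,e^{-\Lambda}\ .
\end{equation}
Since $1-c\leq S^2$, the true solution satisfies $y\geq\frac23De^{-J}(1-e^{-\Lambda})$. With Eq.~(\ref{dG}) this proves the first inequality in (\ref{G}). The second follows from $e^{-J}(1-e^{-\Lambda})\geq1-J-e^{-\Lambda}$.

\emph{The second moment.} Take $P=0$. We first bound the polarization created by the scattering itself. A collision multiplies $u^2-\bm w^2$ by $1-S^2$, while damping increases it. Therefore $u^2-\bm w^2\geq\Pi\equiv\prod_i(1-S_i^2)$. At fixed collision points and polar angles, the azimuthal average of $u$ is 1, so that of $1/u$ is at least 1. Poisson statistics gives $\langle\Pi\rangle=e^{-J}$. Hence
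\begin{equation}
\langle\bm w^2/u\rangle\leq1-\langle\Pi/u\rangle\leq1-e^{-J}\leq J\ .
\end{equation}
By the Cauchy--Schwarz inequality, $\langle|\bm w|\rangle\leq\sqrt J$ and $\langle|X||\bm w|\rangle\leq\sqrt{VJ}$.

Next let $z=\langle u\,\bm e_\perp^2\rangle=1-\langle ue_t^2\rangle$, which vanishes initially. A collision turns $ue_t^2$ into $(u+Sw_n)(e_t\cos\chi+e_l\sin\chi)^2$. After the azimuthal average, the term containing $w_n$ is bounded in modulus by $|S\sin\chi|\,|e_t||\bm e_\perp||\bm w|\leq\frac12|S\sin\chi|\,|\bm w|$. With $d\Lambda_0=\frac32[\sin^2\chi]\,d\ell$, it follows that
\begin{equation}
\frac{dz}{d\ell}\leq\left(\frac23-z\right)\frac{d\Lambda_0}{d\ell}
+\frac{\sqrt J}{2}\left(\frac23\,\frac{dJ}{d\ell}\,\frac{d\Lambda_0}{d\ell}\right)^{1/2}\ .
\end{equation}
We integrate with the factor $e^{\Lambda_0}$ and apply Cauchy--Schwarz again. Since $\int e^{-2(\Lambda_0-\Lambda_0')}d\Lambda_0'\leq\frac12$, we obtain $z\leq\frac23+J/(2\sqrt3)$. Finally, averaging $u'X'^2$ and using $\sqrt{VJ}\leq V+J/4$ gives
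\begin{equation}
\frac{dV}{dJ}=\frac z2+\langle X\,\bm e_\perp\cdot\bm w_\perp\rangle
\leq\frac13+\frac{J}{4\sqrt3}+\sqrt{VJ}\leq\frac13+\frac25J+V\ .
\end{equation}
For $J\leq1/2$, the function $J/3+J^2/2$ satisfies the last inequality with the opposite sign, and it has the same initial value as $V$. Gronwall's lemma then gives Eq.~(\ref{V}), which completes the proof.

The choice (\ref{X}) is nearly optimal when $J$ is small. For $D=1$, Eq.~(\ref{step}) gives $u=1+PX$ to first order in $S$, so that $X$ determines the likelihood ratio at this order.

\section{Analysis of particle physics models}

We use the master formula of Cirigliano {\it et al.} \cite{Master} for $0^+\to0^+$ transitions. It covers the neutrino mass and 31 further operators up to dimension nine \cite{GLS}. Apart from Fermi functions, the amplitude is proportional to
\begin{equation}
\label{master}
\bar u_1\left\{{\cal A}_\nu P_R+{\cal A}_RP_L+{\cal A}_{m_e}+{\cal A}_E\,\frac{E_1-E_2}{m_e}\,\gamma_0+{\cal A}_M\,\gamma_0\gamma_5\right\}C\bar u_2^T\ ,
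\end{equation}
where $u_{1,2}$ are the electron spinors. All couplings, low-energy constants and NMEs are contained in the five ${\cal A}$'s, which we treat as arbitrary complex numbers. Light neutrino exchange contributes to ${\cal A}_\nu$ only, and heavy right-handed neutrino exchange to ${\cal A}_R$ only.

Set $m_e=1$. For helicity $h=\pm1$, the left and right chiral components of a spinor are $\sqrt{E-hp}$ and $\sqrt{E+hp}$ times a common two-spinor. Their ratio is $r=E+hp$. Every term in Eq.~(\ref{master}) contains the same singlet contraction of the two-spinors, with squared modulus $(1-h_1h_2\cos\theta_{12})/2$. After integration over the opening angle $\theta_{12}$, the rate is a known function of $E_1$ times
\begin{equation}
\label{rate}
(E_1-h_1p_1)(E_2-h_2p_2)\,|\Psi|^2\ ,\qquad
\Psi=W_{LL}+W_{RL}\,r_1+W_{LR}\,r_2+W_{RR}\,r_1r_2\ .
\end{equation}
Up to constant phases fixed by spinor conventions, $W_{LL}={\cal A}_\nu+{\cal A}_{m_e}$ and $W_{RR}={\cal A}_R+{\cal A}_{m_e}$. The coefficients $W_{RL}$ and $W_{LR}$ are the two combinations ${\cal A}_M\pm(E_1-E_2){\cal A}_E$. The null hypothesis corresponds to constant $\Psi$.

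Our second result is the following. \emph{Let $K_c$ be less than half of the $Q$ value. For any superposition of operators with a nonzero rate, the joint distribution of $(E_1,X_1,X_2)$ agrees with the null hypothesis if and only if}
\begin{equation}
\label{iff}
{\cal A}_R+{\cal A}_{m_e}={\cal A}_E={\cal A}_M=0\ .
\end{equation}
\emph{When Eq.~(\ref{iff}) holds, no measurement on the electrons can reject the null hypothesis.}

If Eq.~(\ref{iff}) holds, the amplitude (\ref{master}) is a multiple of the standard one. The two-electron state is then the same, and the rate can be absorbed in the free NME. This proves the ``if'' part and the last statement.

Conversely, suppose that the distributions agree, and consider the interval of $E_1$ in which both electrons start above $K_c$. Each $X_j$ is invariant under rotations about its own emission direction, so only the helicity populations affect $(X_1,X_2)$. At fixed $E_1$, Sec.~II then gives ${\rm E}(X_j)=G_j{\rm E}(h_j)$ and ${\rm E}(X_1X_2)=G_1G_2{\rm E}(h_1h_2)$, with $G_j>0$. These three moments and the energy spectrum fix the four helicity rates up to one constant. Therefore $|\Psi|^2$ is independent of $h_1$, $h_2$ and $E_1$.

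Now expand $\Psi=a_0+a_1h_1p_1+a_2h_2p_2+a_3h_1h_2p_1p_2$. Since $E_1+E_2$ is fixed, the coefficients are polynomials in $E_1$, with
\begin{equation}
a_1=W_{RL}+W_{RR}E_2\ ,\qquad a_2=W_{LR}+W_{RR}E_1\ ,\qquad a_3=W_{RR}\ .
\end{equation}
The helicity average of $|\Psi|^2$ is
\begin{equation}
|a_0|^2+|a_1|^2(E_1^2-1)+|a_2|^2(E_2^2-1)+|a_3|^2(E_1^2-1)(E_2^2-1)\ .
\end{equation}
This polynomial is constant on an interval, and hence for all real $E_1$. For $E_1\to\infty$ all four terms are nonnegative, and each of the last three diverges unless its coefficient vanishes identically. Thus $W_{RR}=W_{RL}=W_{LR}=0$, which is Eq.~(\ref{iff}).

\begin{table}[t]
\caption{\label{ops} Nonstandard operators, in the notation of \cite{GLS}, and whether each can reject the null hypothesis when it dominates the decay.}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Operators & Number & Amplitudes & Kinematics \cite{GLS} & With handedness\\
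\hline
$C^{(6)}_{VL},\ C^{(6)}_{VR}$ ($\eta$ and $\lambda$ mechanisms) & 2 & ${\cal A}_E,{\cal A}_{m_e},{\cal A}_M$ & yes & yes\\
Dimension-nine vector & 8 & ${\cal A}_M$ & yes & yes\\
$C^{(9)}_{iR}$ (including heavy right-handed $\nu$) & 8 & ${\cal A}_R$ & no & yes\\
$C^{(6)}_{SL,SR,T},\ C^{(7)}_{VL,VR},\ C^{(9)}_{iL}$ & 13 & ${\cal A}_\nu$ & no & no test can\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{ops} shows the consequences for single operators. The result also excludes the possibility that interference among different electron currents imitates the standard mechanism.

We now specialize to ${\cal A}_\nu$ and ${\cal A}_R$, and assign to each decay the variable
\begin{equation}
Y=\beta_1X_1+\beta_2X_2\ .
\end{equation}
In Eq.~(\ref{rate}) the interference term is $2\,{\rm Re}(W_{LL}W_{RR}^*)$, which does not depend on the helicities. The $LL$ and $RR$ terms give each electron the polarization $-\beta_j$ and $+\beta_j$, respectively. (For a pure chirality, these values also hold in a point Coulomb field \cite{JTW}.) It follows that
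\begin{equation}
\label{asym}
{\rm E}(Y)=\frac{\Gamma_R-\Gamma_L}{\Gamma}\;\overline{\textstyle\sum_j\beta_j^2G_j}\ .
\end{equation}
Here $\Gamma_L$ and $\Gamma_R$ are the rates due to ${\cal A}_\nu$ and ${\cal A}_R$ alone, and $\Gamma$ is the total rate, including interference. The long bar is the average over the standard spectrum. The sample mean of $Y$ thus measures the balance between the two mechanisms without bias, for any NMEs and any relative phase.

The two pure mechanisms have the same spectrum, so we may condition on the measured energies. The helicities are then independent, and the variance of $Y$ is at most $\sum_j\beta_j^2V_j$. For $N$ decays, in the Gaussian limit, the median significance with which either mechanism excludes the other is at least $2\sqrt{N\Phi}$ standard deviations, where Eqs.~(\ref{G}) and (\ref{V}) give
\begin{equation}
\label{Phi}
\Phi=\frac{\bar D^2}{9}\;
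\frac{\Big(\,\overline{\sum_j\beta_j^2\,(J_j-\xi_j-J_j^2/2)}\,\Big)^2}{\overline{\sum_j\beta_j^2\,(J_j/3+J_j^2/2)}}\ .
\end{equation}
In this formula $\bar D$ is a common lower value for all tracks. A $3\sigma$ separation is reached by $N=9/(4\Phi)$.

\section{Analysis of the test in xenon}

We evaluate Eq.~(\ref{Phi}) for $^{136}$Xe decaying in xenon ($Z=54$, $Q=2458$~keV). Unlike the two results above, the numbers in this Section are estimates. They were obtained by hand from the formulas shown, with no simulation.

Let $s=\sin(\theta/2)$, and let $R$ be the ratio of the Mott to the Rutherford cross section. Then
\begin{equation}
d\sigma=\frac{2\pi Z^2r_e^2}{\gamma^2\beta^4}\,R\,\frac{ds}{s^3}\ ,\qquad
-\frac{d\gamma}{d\ell}=\frac{4\pi r_e^2\,n_{\rm at}Z}{\beta^2}\,L\ ,
\end{equation}
where $r_e$ is the classical electron radius and $L$ is the stopping number. We take $L$ from the Bethe formula for electrons, with mean excitation energy 482~eV \cite{ICRU}, and add 5\% for radiative losses. The density cancels in $J$:
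\begin{equation}
\frac{dJ}{|d\beta|}=\frac{Z\gamma\kappa}{2L\beta}\ ,\qquad \kappa=\int_0^1RS^2\,\frac{ds}{s^3}\ .
\end{equation}
The integral $\kappa$ is dominated by angles between $60^\circ$ and $150^\circ$, where we neglect screening. Table~\ref{mott} gives $R$ and $S$ from the point-Coulomb Dirac amplitudes of the Appendix, with no expansion in $\alpha Z$. We obtain $\kappa$ by the trapezoidal rule in $\theta$; the integrand vanishes at both ends.

\begin{table}[t]
\caption{\label{mott} Scattering and stopping inputs for xenon. Each angular entry gives $R$ and $-S$.}
\begin{ruledtabular}
\begin{tabular}{cccccccccc}
$\beta$ & $K$/keV & $30^\circ$ & $60^\circ$ & $90^\circ$ & $120^\circ$ & $150^\circ$ & $\kappa$ & $L$ & $dJ/|d\beta|$\\
\hline
0.55 & 101 & 1.11, 0.000 & 1.26, 0.059 & 1.28, 0.161 & 1.21, 0.225 & 1.12, 0.172 & 0.0401 & 5.67 & 0.416\\
0.75 & 262 & 1.19, 0.005 & 1.32, 0.061 & 1.23, 0.159 & 1.00, 0.250 & 0.76, 0.230 & 0.0412 & 6.65 & 0.337\\
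0.95 & 1126 & 1.25, 0.004 & 1.34, 0.034 & 1.13, 0.094 & 0.71, 0.188 & 0.31, 0.301 & 0.0155 & 8.42 & 0.168\\
\end{tabular}
\end{ruledtabular}
\end{table}

We interpolate $dJ/|d\beta|$ quadratically, and conservatively omit the contribution of $\beta>0.95$. An electron starting at $\beta=0.95$ accumulates $J=0.129$ down to 101~keV, and $J=0.052$ down to 262~keV.

For $\xi$, logarithmic accuracy is enough. With $\chi\simeq\theta/\gamma$ one has $\int R\sin^2\chi\,ds/s^3\simeq4L_s/\gamma^2$. We take $L_s=\ln(2/\theta_0)-1$, a lower estimate in the screened Born approximation, where $\theta_0$ is Moli\`ere's screening angle \cite{Moliere}. At the three velocities, $L_s=2.2,\ 2.9,\ 4.0$, and $dJ/d\Lambda\simeq\kappa\gamma^2/(6L_s)=0.0044,\ 0.0054,\ 0.0066$. Since $\xi$ cannot exceed the maximum of $dJ/d\Lambda$, we use $\xi=0.007$.

The main inelastic depolarization comes from exchange with atomic electrons. Nonrelativistically, a collision transferring a fraction $\epsilon\leq1/2$ of the kinetic energy $K$ has direct and exchange amplitudes $1/\epsilon$ and $1/(1-\epsilon)$, with weight $d\epsilon\,|dK|/(2LK)$. On an unpolarized target, only the squared exchange term removes polarization. Since $\int_0^{1/2}d\epsilon/(1-\epsilon)^2=1$, we get $d\ln D=dK/(2LK)$. Half of $J$ is accumulated by $K\simeq220$~keV, where this estimate gives $D\simeq0.85$--$0.9$ for initial energies of 1--2.3~MeV. We adopt $\bar D=0.8$ to leave room for relativistic and radiative spin flips.

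For the spectral averages we use the Primakoff--Rosen shape $E_1^2E_2^2$ and five bins. With the softer electron at $K/Q=0.05,\ 0.15,\ \dots,\ 0.45$, the inputs are
\begin{center}
\begin{tabular}{lccccc}
weight & 0.099 & 0.159 & 0.213 & 0.254 & 0.275\\
$\beta^2$, softer electron & 0.350 & 0.663 & 0.794 & 0.861 & 0.900\\
$\beta^2$, harder electron & 0.968 & 0.961 & 0.953 & 0.941 & 0.925\\
$J$, softer, $K_c=101$ keV & 0.017 & 0.097 & 0.117 & 0.125 & 0.129\\
$J$, softer, $K_c=262$ keV & 0 & 0.020 & 0.040 & 0.048 & 0.052
\end{tabular}
\end{center}
The harder electron always has $J=0.129$ or $0.052$. Table~\ref{events} shows the outcome.

\begin{table}[t]
\caption{\label{events} Decays of $^{136}$Xe needed to separate light from heavy right-handed neutrino exchange, from Eq.~(\ref{Phi}), for ideal tracking and no background. The 95\% level is one-sided.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
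$K_c$/keV & $\overline{\sum\beta^2J}$ & $\overline{\sum\beta^2J^2}$ & $\Phi/\bar D^2$ & $3\sigma$, $\bar D=1$ & $3\sigma$, $\bar D=0.8$ & 95\%, $\bar D=0.8$\\
\hline
101 & 0.212 & 0.0265 & 0.046 & 49 & 77 & 23\\
262 & 0.081 & 0.0040 & 0.017 & 130 & 200 & 61\\
\end{tabular}
\end{ruledtabular}
\end{table}

With $K_c=101$~keV and $\bar D=0.8$, 100 decays in one nucleus give $3.4\sigma$, whatever the NMEs. The four-nucleus test of \cite{FLR} needs at least as many decays to reach 53\% C.L.

One can also compare with a half-life test that has no nuclear error at all. Suppose that the two mechanisms predict rate ratios for a pair of nuclei that differ by a factor $\varrho$. The logarithm of the count ratio has an error of at least $2/\sqrt N$, so that $3\sigma$ requires $N\simeq36/\ln^2\varrho$. In ten of the fifteen NME sets in Table~I of \cite{LMN}, $\varrho<1.6$ for every pair, giving $N>160$. The other five give $N\simeq40$--$80$, but only if the set is known beforehand to be the true one.

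In conclusion, track handedness separates light from heavy right-handed neutrino exchange with statistics comparable to those assumed for half-life tests, and nuclear uncertainties do not enter.

\section{Summary and Discussion}

We have constructed a parity-odd function of an electron track, and proved the bounds (\ref{G}) and (\ref{V}) on its moments. Together with the electron energies, it distinguishes the standard mechanism from every superposition of operators that violates Eq.~(\ref{iff}). Within the master formula, this exhausts what can be distinguished from light neutrino exchange without nuclear input. The eight newly accessible operators include heavy neutrino exchange in left-right symmetric models, for which we estimate that about 80 ideal events give $3\sigma$.

The validity of the test need not rest on our transport model. Electrons from two-neutrino double beta decay also have polarization $-\beta$, and a tonne of $^{136}$Xe yields over $10^6$ such decays per year. They calibrate the reconstructed handedness as a function of energy. In a mirror-symmetric detector, their mirror images supply the right-handed sample. The model is needed only to choose the weights and to forecast the power.

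The main limitation is tracking. In xenon at 1~bar, the transport mean free path is about 0.6~cm at 101~keV and 3~cm at 262~keV. Directions must be measured over roughly a tenth of these lengths. The 10~bar chamber with millimeter pixels studied in \cite{DHL} would not suffice; lower density or finer imaging is required. As in that work, we have assumed a known decay vertex. Table~\ref{events} omits reconstruction errors, backgrounds, deflections by atomic electrons and screening corrections to $S$. Its entries are therefore not a forecast for any existing detector, which would need a spin-dependent simulation. The exposure is also large: at the present limit of $3.8\times10^{26}$~y \cite{KZ}, 80 decays correspond to ten tonne-years.

At lowest order $S\propto\alpha Z$, and so $J\propto Z^3$. Tellurium should thus be almost as good an analyzer as xenon, and germanium and selenium several times weaker. The analyzing medium need not be the source isotope.

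Half-life ratios remain necessary for mechanisms that emit two left-handed electrons. These include the supersymmetric and Kaluza--Klein models of \cite{FLR}, and heavy neutrinos coupled to left-handed currents. The two methods are complementary, since Eq.~(\ref{asym}) measures the right-handed share of the rate before any NME is used to interpret the rest.

\appendix
\section{Coulomb amplitudes}

Let $\zeta=\alpha Z$, $q=\zeta/\beta$ and $\rho_k=\sqrt{k^2-\zeta^2}$. Mott's solution \cite{Mott,Sherman} can be written in terms of Legendre polynomials $P_k(\cos\theta)$ as
\begin{gather}
C_k=e^{i\pi(k-\rho_k)}\,\frac{\Gamma(\rho_k-iq)}{\Gamma(\rho_k+1+iq)}\,\frac{\Gamma(1+iq)}{\Gamma(1-iq)}\ ,\qquad
{\cal F}=\sum_{k\geq1}kC_k\,(P_{k-1}-P_k)\ ,\nonumber\\
{\cal G}=s^2\frac{d{\cal F}}{d(s^2)}=\tan^2\frac\theta2\,\sum_{k\geq1}k^2C_k\,(P_{k-1}+P_k)\ .
\end{gather}
Up to a phase, the matrix in Eq.~(\ref{M}) is given by
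\begin{equation}
\sqrt R\;\mathsf M=e^{-i\theta\,\bm\sigma\cdot\bm n/2}\left(\frac{{\cal G}}{q}\cos\frac\theta2-\frac{s{\cal F}}{\gamma}\,\bm\sigma\cdot\bm n\right)\ .
\end{equation}
This fixes $\chi$, and yields
\begin{equation}
R=\frac{1-s^2}{q^2}\,|{\cal G}|^2+\frac{s^2}{\gamma^2}\,|{\cal F}|^2\ ,\qquad
RS=-\frac{\sin\theta}{\gamma q}\,{\rm Re}({\cal G}{\cal F}^*)\ .
\end{equation}

To sum the series with few terms, we use the Legendre expansion
\begin{equation}
s^{2\nu}=\sum_{k\geq1}k\,b_k(\nu)\,(P_{k-1}-P_k)\ ,\qquad
b_k(\nu)=\frac{\prod_{j=1}^{k-1}(j-\nu)}{\prod_{j=1}^{k}(j+\nu)}\ .
\end{equation}
Define remainders $\delta_k$ by $C_k=b_k(iq)+\lambda_1b_k(iq+\frac12)+\lambda_2b_k(iq+1)+\delta_k$, with
\begin{equation}
\lambda_1=\frac{i\pi\zeta^2}{1+2iq}\exp\left\{2i\arg\frac{\Gamma(1+iq)}{\Gamma(\frac12+iq)}\right\}\ ,\qquad
\lambda_2=\frac{\zeta^2(1+2iq)/2-\pi^2\zeta^4/8}{q^2-iq}\ .
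\end{equation}
This choice makes $\delta_k=O(k^{-4})$, and gives
\begin{equation}
{\cal F}=s^{2iq}\left(1+\lambda_1s+\lambda_2s^2\right)+\sum_{k\geq1}k\,\delta_k\,(P_{k-1}-P_k)\ .
\end{equation}
Table~\ref{mott} uses five remainders and an extrapolated tail. The tail changes $S$ by at most about 2\% for $\theta\geq60^\circ$.

For example, at $\beta=0.75$ one finds $\lambda_1=-0.0765+0.3275i$ and $\lambda_2=-0.0842+0.1354i$. For $k=1,\dots,5$,
\begin{equation}
10^4\,k^2\delta_k=1518-39i,\quad 22-289i,\quad -38-100i,\quad -33-45i,\quad -25-23i\ .
\end{equation}
At $120^\circ$ these give $s^{-2iq}{\cal F}=1.095+0.420i$ and $s^{-2iq}{\cal G}=-0.087+0.772i$, and hence $R=1.00$ and $S=-0.250$.

\begin{thebibliography}{99}
\bibitem{Ratio} F.~Deppisch and H.~P\"as, Phys.\ Rev.\ Lett.\ {\bf 98}, 232501 (2007); V.~M.~Gehman and S.~R.~Elliott, J.\ Phys.\ G {\bf 34}, 667 (2007).
\bibitem{FLR} G.~L.~Fogli, E.~Lisi and A.~M.~Rotunno, ``Probing particle and nuclear physics models of neutrinoless double beta decay with different nuclei,'' Phys.\ Rev.\ D {\bf 80}, 015024 (2009).
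\bibitem{Degen} A.~Faessler, G.~L.~Fogli, E.~Lisi, A.~M.~Rotunno and F.~\v{S}imkovic, arXiv:1103.2504.
\bibitem{LMN} E.~Lisi, A.~Marrone and N.~Nath, ``Interplay between non-interfering neutrino exchange mechanisms and nuclear matrix elements in $0\nu\beta\beta$ decay,'' arXiv:2306.07671.
\bibitem{Multi} M.~Agostini, F.~F.~Deppisch and G.~Van Goffrier, arXiv:2212.00045; K.~Ishidoshiro, arXiv:2607.04932.
\bibitem{Harz} J.~Harz and G.~A.~Parker, arXiv:2608.04187; L.~Gr\'af, J.~Kotila and O.~Scholer, arXiv:2606.26097.
\bibitem{Doi} M.~Doi, T.~Kotani, H.~Nishiura and E.~Takasugi, Prog.\ Theor.\ Phys.\ {\bf 70}, 1353 (1983).
\bibitem{DHL} J.~Detwiler, K.~Han and T.~Li, ``Statistical sensitivity of neutrinoless double-beta decay exchange mechanism discrimination by tracking experiments,'' arXiv:2605.21315.
\bibitem{GLS} L.~Gr\'af, M.~Lindner and O.~Scholer, ``Unraveling the $0\nu\beta\beta$ decay mechanisms,'' Phys.\ Rev.\ D {\bf 106}, 035022 (2022) [arXiv:2204.10845].
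\bibitem{Dvali} G.~Dvali, A.~Maiezza, G.~Senjanovi\'c and V.~Tello, ``Neutrinoless double beta decay: neutrino mass versus new physics,'' arXiv:2303.17261.
\bibitem{Mott} N.~F.~Mott, Proc.\ R.\ Soc.\ A {\bf 124}, 425 (1929); {\bf 135}, 429 (1932).
\bibitem{Sherman} N.~Sherman, Phys.\ Rev.\ {\bf 103}, 1601 (1956).
\bibitem{deShalit} A.~de-Shalit, S.~Kuperman, H.~J.~Lipkin and T.~Rothem, Phys.\ Rev.\ {\bf 107}, 1459 (1957).
\bibitem{Transport} B.~M\"uhlschlegel and H.~Koppe, Z.\ Phys.\ {\bf 150}, 474 (1958). Closed equations for angular moments go back to S.~Goudsmit and J.~L.~Saunderson, Phys.\ Rev.\ {\bf 57}, 24 (1940).
\bibitem{Jet} O.~Nachtmann, Nucl.\ Phys.\ B {\bf 127}, 314 (1977); A.~V.~Efremov, L.~Mankiewicz and N.~A.~T\"ornqvist, Phys.\ Lett.\ B {\bf 284}, 394 (1992).
\bibitem{Optimal} D.~Atwood and A.~Soni, Phys.\ Rev.\ D {\bf 45}, 2405 (1992).
\bibitem{Master} V.~Cirigliano, W.~Dekens, J.~de Vries, M.~L.~Graesser and E.~Mereghetti, JHEP {\bf 12}, 097 (2018) [arXiv:1806.02780].
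\bibitem{JTW} J.~D.~Jackson, S.~B.~Treiman and H.~W.~Wyld, Nucl.\ Phys.\ {\bf 4}, 206 (1957).
\bibitem{ICRU} ICRU Report 37, {\it Stopping Powers for Electrons and Positrons} (1984).
\bibitem{Moliere} G.~Moli\`ere, Z.\ Naturforsch.\ A {\bf 2}, 133 (1947).
\bibitem{KZ} KamLAND-Zen Collaboration, arXiv:2406.11438.
\end{thebibliography}
\end{document}
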